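\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prb}[thm]{Problem}
\newdefinition{df}{Definition}[section]
\newdefinition{rem}{Remark}[section]
\newdefinition{ex}{Example}[section]
\newproof{pf}{Proof}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Rep}{\operatorname{Rep}}

\begin{document}

\begin{frontmatter}

\title{The unitary dual of the inductive limits of nilpotent and triangular Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the unitary dual of an arbitrary inductive limit of simply connected nilpotent Lie groups and, more generally, of connected triangular algebraic groups. Irreducible representations, taken up to weak equivalence, correspond to coadjoint quasi-orbits. The quasi-orbit determines the restriction of a representation to each group of the chain. A quasi-orbit of finite dimension carries exactly one irreducible representation. The representations over any other quasi-orbit are in Borel bijection with the representations of the canonical commutation relations, and the bijection preserves the Hilbert space, the von Neumann algebra and the intertwining operators. In the nilpotent case every infinite-dimensional orbit gives irreducible representations on spaces $L^2(\R^\infty,\mu)$ with Gaussian $\mu$. The results apply to the groups $B_0^{\mathbb N}$ and $B_0^{\mathbb Z}$ of finitary unitriangular matrices and to the corresponding connected Borel groups.
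\end{abstract}

\end{frontmatter}
\tableofcontents

\section{Introduction}

\subsection{The dual and the orbit method}
By Kirillov's theorem \cite{Kir62}, the irreducible unitary representations of a simply connected nilpotent Lie group are parametrized by its coadjoint orbits. An infinite-dimensional inductive limit $G=\varinjlim G_n$ has no Haar measure and is usually not of type I. Kosyak \cite{Kos16} places the description of the dual $\hat G$ of such groups at the head of his programme of harmonic analysis, and points out that no general method for it is available. We solve the following case of this problem.

\begin{prb}\label{p.dual}
Describe, in terms of coadjoint orbits, all irreducible unitary representations of an inductive limit of nilpotent Lie groups.
\end{prb}

\subsection{Regular, Koopman and induced representations}
Earlier work constructs particular families of representations from Gaussian measures. Irreducibility criteria are known for regular representations of $B_0^{\mathbb N}$ \cite{Kos92}, for quasiregular representations of the infinite Borel group \cite{AK05}, and for Koopman representations of ${\rm GL}_0(2\infty,\R)$ on at most three rows \cite{Kos16,KM23}. The orbit method for $B_0^{\mathbb Z}$ was begun in \cite{Kos14}, where induced representations are attached to a family of orbits called generic there.

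The closest general result is algebraic. Ignatyev and Petukhov \cite{IP21} identified the primitive spectrum of the enveloping algebra of a complex locally nilpotent Lie algebra of countable dimension with the primitive Poisson spectrum of its symmetric algebra. Their parameters are Zariski closures, and these do not suffice for unitary representations (Example~\ref{ex.zar}). For projective limits of nilpotent groups see \cite{BZ16}.

\subsection{The canonical commutation relations}
A \emph{representation of the CCR} is a sequence of pairs of continuous one-parameter unitary groups $U_k(s),V_k(t)$, $k\in\mathbb N$, such that different pairs commute and $U_k(s)V_k(t)=e^{ist}V_k(t)U_k(s)$. It is the same thing as a representation of the infinite Heisenberg group with a fixed non-trivial central character. There is a continuum of inequivalent irreducible ones, and there are factor representations of types II$_\infty$ and III \cite{GW54,AW68}. So Kirillov's bijection fails already for this group.

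We prove that \emph{this is the only way in which it fails}. The dual of $G$ is fibred over the space of coadjoint quasi-orbits, and each fibre is either a point or a copy of the dual of the CCR. The same holds for inductive limits of triangular groups. The group ${\rm GL}_0(2\infty,\R)$ itself is outside this class.

Several tools are borrowed. Path space models go back to G\aa rding and Wightman \cite{GW54} and to Str\u atil\u a and Voiculescu \cite{SV75}. Comparisons of non-smooth duals of $C^*$-algebras and of locally compact groups are due to Elliott \cite{Ell77} and Sutherland \cite{Sut85}; see Lupini \cite{Lup26} for nuclear algebras. We use the classification of hyperfinite relations \cite{DJK94} for the same purpose. The construction in Section~\ref{s.constr} is an approximately equivariant form of the usual inductive limit of irreducible representations (see \cite{Ols90}).

\section{Representations of the inductive limits of triangular groups}

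All representations are unitary and act on separable Hilbert spaces.

\subsection{Finite-dimensional case}
A \emph{triangular group} is the identity component of a real algebraic group of invertible upper triangular matrices. Such a group is exponential. Every simply connected nilpotent Lie group is triangular, and inclusions between such nilpotent groups are algebraic.

Let $K$ be a triangular group with Lie algebra $\mathfrak k$. We write $gy$ for the coadjoint action. Let $K'\subset K$ be a connected closed subgroup, and let $p:\mathfrak k^*\to\mathfrak k'^*$ be the restriction map. We use three known facts.

\medskip
{\bf (K1)} \cite{Kir62,Ber72,Bro73,LL94} The group $K$ is of type I, and the Kirillov--Bernat map $y\mapsto\pi_y$ induces a homeomorphism $\mathfrak k^*/K\to\hat K$. The dimension of $\pi_y$ is $1$ if $Ky$ is a point, and infinite otherwise.

Thus a representation $\pi$ of $K$ has a spectral measure, defined on the invariant Borel subsets of $\mathfrak k^*$, with values in the centre of $\pi(K)''$. Its null sets determine $\pi$ up to quasi-equivalence. Its support is a closed invariant set $\supp\pi\subset\mathfrak k^*$, and weak containment $\pi\prec\pi'$ is equivalent to $\supp\pi\subset\supp\pi'$.

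\medskip
{\bf (K2)} \cite{CG88,Fuj91} We have $\pi_y|_{K'}\cong\int^\oplus m(x)\pi_x\,d\nu(x)$. Here $\nu$ is the image in $\mathfrak k'^*/K'$, under $g\mapsto p(gy)$, of a finite measure equivalent to the Haar measure of $K$, and $m(x)$ is the number of $K'$-orbits in $Ky\cap p^{-1}(K'x)$.

\medskip
{\bf (K3)} \cite[Section 2.5]{CG90} Let $K$ be nilpotent, let $\mathfrak k'$ be an ideal of codimension one, and let $X\in\mathfrak k\setminus\mathfrak k'$. If $\dim Ky=\dim K'p(y)$, then $\pi_y|_{K'}\cong\pi_{p(y)}$. Otherwise $\dim Ky=\dim K'p(y)+2$, and $\pi_y$ is induced from $\pi_{p(y)}$. It then acts on vector-valued $L^2$ functions on $\R$, and
\begin{equation}\label{e.ind}
(\pi_y(g)F)(t)=\pi_{p(y)}(e^{tX}ge^{-tX})F(t),\qquad g\in K'.
\end{equation}

\subsection{Infinite-dimensional case}
Let $G_1\subset G_2\subset\cdots$ be triangular groups with algebraic embeddings. Put $G=\bigcup G_n$ and $\g=\bigcup\g_n$. A representation of $G$ is required to be continuous on every $G_n$. We write $\pi\prec\pi'$ if $\pi|_{G_n}\prec\pi'|_{G_n}$ for all $n$. The Fell topology on $\hat G$ is defined in the same way, by weak containment in a set of representations.

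The algebraic dual $\g^*$, with the topology of pointwise convergence, is a Polish space. We denote by $p_n$ the restriction of functionals to $\g_n$, from $\g$ or from any $\g_m$ with $m\ge n$, and we put $f_n=p_nf$. The \emph{quasi-orbit} of $f\in\g^*$ is
\[
\Omega=\{h\in\g^*\mid\overline{Gh}=\overline{Gf}\}.
\]
The set $\mathcal Q$ of quasi-orbits has the quotient topology. The rank of the form $f([\cdot,\cdot])$ on $\g$ equals $\sup_n\dim G_nf_n$. It is invariant and lower semicontinuous in $f$, hence constant on $\Omega$. We denote it by $\dim\Omega$.

\begin{df}
The \emph{support} of a representation $\pi$ of $G$ is
\[
\supp\pi=\{f\in\g^*\mid f_n\in\supp(\pi|_{G_n})\ \text{for all }n\}.
\]
For $\Omega\in\mathcal Q$, let $\Rep_\Omega$ be the class of representations all of whose non-zero subrepresentations have support $\overline\Omega$.
\end{df}

This is the analogue of the homogeneous representations of Effros \cite{Eff63}.

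\begin{thm}\label{t.orb}
{\rm(i)} For all representations, $\pi\prec\pi'$ if and only if $\supp\pi\subset\supp\pi'$.

{\rm(ii)} Every factor representation belongs to $\Rep_\Omega$ for exactly one $\Omega$.

{\rm(iii)} Every class $\Rep_\Omega$ contains an irreducible representation.

The resulting map $\hat G\to\mathcal Q$ induces a homeomorphism from the space of weak equivalence classes of irreducible representations onto $\mathcal Q$.
\end{thm}

The quasi-orbit determines much more than the weak equivalence class. Let $f\in\Omega$, let $V_n$ be the Zariski closure of $p_n(Gf)$ in $\g_n^*$, and let $\lambda_n$ be the Hausdorff measure on $V_n$ of dimension $d_n=\dim V_n$.

\begin{thm}\label{t.res}
For every non-zero $\pi\in\Rep_\Omega$, the restriction $\pi|_{G_n}$ is quasi-equivalent to
\[
\int^\oplus_{p_n(Gf)}\pi_x\,d\lambda_n(x).
\]
If $\dim\Omega=\infty$, its multiplicity is uniformly infinite. In that case all non-zero members of $\Rep_\Omega$ have unitarily equivalent restrictions to $G_n$.
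\end{thm}

The next theorem describes the fibres. Sets of representations on a fixed Hilbert space carry the Borel structure generated by the matrix coefficients.

\begin{thm}\label{t.fib}
{\rm(i)} If $\dim\Omega<\infty$, then $\Rep_\Omega$ consists of the multiples of one irreducible representation.

{\rm(ii)} If $\dim\Omega=\infty$, there is a correspondence $\pi\mapsto W_\pi$ which, for every separable Hilbert space $H$, is a Borel isomorphism from the members of $\Rep_\Omega$ acting on $H$ onto the representations of the CCR on $H$. The von Neumann algebra generated by $W_\pi$ is $\pi(G)''$. The operators intertwining $W_\pi$ and $W_{\pi'}$ are exactly those intertwining $\pi$ and $\pi'$.
\end{thm}

Together, Theorems~\ref{t.orb} and \ref{t.fib} solve Problem~\ref{p.dual}.

\begin{cor}\label{c.dual}
There is a bijection, compatible with the map to $\mathcal Q$,
\[
\hat G\ \cong\ \{\Omega\mid\dim\Omega<\infty\}\ \sqcup\ \Big(\{\Omega\mid\dim\Omega=\infty\}\times\widehat{\rm CCR}\Big).
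\]
All factor representations of $G$ are of type I if and only if all coadjoint orbits have finite dimension.
\end{cor}

In the nilpotent case there are concrete models. Let the $G_n$ be nilpotent, let $f\in\Omega$, and let $\dim\Omega=\infty$. A proper subalgebra of a nilpotent Lie algebra is an ideal of codimension one in a larger subalgebra. So we may refine the chain until $\g_1=0$ and $\g_n$ is an ideal of codimension one in $\g_{n+1}$. Then (K3) realizes $\pi_{f_n}$, step by step, as a representation $\sigma_n$ on $L^2(\R^{k_n})$, where $2k_n=\dim G_nf_n$. For positive numbers $b=(b_k)$ put
\[
\mu_b=\bigotimes_{k\ge1}\mu_{b_k},\qquad d\mu_{b_k}(t)=(b_k/\pi)^{1/2}e^{-b_kt^2}dt .
\]
Division by the square root of the density identifies $L^2(\R^{k_n})$ with the subspace of $L^2(\R^\infty,\mu_b)$ of functions of the first $k_n$ variables. We extend $\sigma_n(g)$ by zero on its orthogonal complement.

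\begin{thm}\label{t.gauss}
If every $b_k$ exceeds a certain bound depending on $f$ and on $b_1,\dots,b_{k-1}$, then the strong limits $\lim_n\sigma_n(g)$, $g\in G$, exist. They define an irreducible representation of class $\Rep_\Omega$ on $L^2(\R^\infty,\mu_b)$.
\end{thm}

\begin{rem}
{\it Outline of the proofs.} Theorem~\ref{t.orb} comes from (K2), a category argument and a limit of the $\pi_{f_n}$. Theorem~\ref{t.res} rests on the fact that the dimension of $p_n(G_mf)$ stabilizes as $m\to\infty$. After that, the projections of nearby orbits overlap in open subsets of one variety. This lets us insert a direct sum of type I factors between $\pi(G_n)''$ and $\pi(G_m)''$, although these algebras may have continuous centres. Hence $\Rep_\Omega$ is the class of representations of a hyperfinite Borel equivalence relation, and this relation is isomorphic to the one that describes the CCR. The last isomorphism is not canonical.
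\end{rem}

\section{The support of a representation}\label{s.supp}

Let $\pi$ be a non-zero representation of $G$. Denote by $E_n$ the spectral measure of $\pi|_{G_n}$ and by $Z_n$ its support. Disintegrating $\pi|_{G_m}$ and applying (K2), we obtain the following rule. For $m\ge n$ and invariant Borel sets $A\subset\g_n^*$, $B\subset\g_m^*$,
\begin{equation}\label{e.rule}
E_n(A)E_m(B)=0\iff
\begin{array}{l}
\{g\in G_m\mid p_n(gy)\in A\}\ \text{is Haar null}\\
\text{for $E_m$-almost all }y\in B.
\end{array}
\end{equation}

For an open set $W\subset\g_n^*$ and $m\ge n$ define the invariant open set
\[
W_m=\{y\in\g_m^*\mid p_n(G_my)\cap W\ne\emptyset\}.
\]
The open set $\{g\in G_{m+1}\mid p_m(gy)\in W_m\}$ is non-empty exactly when $y\in W_{m+1}$. By (\ref{e.rule}), $E_m(W_m)\le E_{m+1}(W_{m+1})$, and these two projections are both zero or both non-zero. The limit
\[
e(W)=\lim_mE_m(W_m)
\]
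is a central projection of $\pi(G)''$. It is non-zero if and only if $W$ meets $Z_n$, and also if and only if $W$ meets $p_n(Z_{n+1})$. Therefore $Z_n=\overline{p_n(Z_{n+1})}$.

The set $\supp\pi=\varprojlim Z_n$ is closed and $G$-invariant. By the Mittag-Leffler theorem, an inverse limit of complete metric spaces along continuous maps with dense images has dense projections. Hence
\begin{equation}\label{e.dense}
Z_n=\overline{p_n(\supp\pi)}.
\end{equation}
With (K1) this proves Theorem~\ref{t.orb}(i). It also shows that $\pi$ is weakly contained in a set $\mathcal S$ of representations if and only if $\supp\pi\subset\overline{\bigcup_{\sigma\in\mathcal S}\supp\sigma}$. So the last assertion of Theorem~\ref{t.orb} will follow from (ii) and (iii).

\begin{lem}\label{l.hom}
A non-zero representation $\pi$ belongs to some $\Rep_\Omega$ if and only if every $e(W)$ equals $0$ or $1$.
\end{lem}

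\begin{pf}
If $e(W)\ne0,1$, then the subrepresentation given by $1-e(W)$ has a smaller support than $\pi$.

Suppose that all $e(W)$ are trivial. The projections $e(W)$ of a subrepresentation are the restrictions of those of $\pi$. So all non-zero subrepresentations have the same support $C$. It remains to find a dense orbit in $C$.

Let $W,W'\subset\g_n^*$ be open sets meeting $p_n(C)$. Then $e(W)=e(W')=1$, so $E_m(W_m\cap W'_m)\ne0$ for large $m$. By (\ref{e.dense}), $W_m\cap W'_m$ meets $p_m(C)$. Thus some orbit in $C$ meets both $p_n^{-1}W$ and $p_n^{-1}W'$. It follows that every non-empty invariant open subset of $C$ is dense in $C$. By Baire's theorem, $C$ contains a dense orbit.
\qed\end{pf}

A factor representation has no non-trivial central projections. This proves Theorem~\ref{t.orb}(ii).

\section{The construction of irreducible representations}\label{s.constr}

Fix $f\in\g^*$ and realize $\sigma_n\cong\pi_{f_n}$ on a Hilbert space $H_n$. By (K2), $\sigma_j\prec\sigma_n|_{G_j}$ for $j\le n$. Since $\sigma_j$ is irreducible, each coefficient $\langle\sigma_j(\cdot)\xi,\xi\rangle$ with $\|\xi\|=1$ is a limit, uniformly on compact subsets of $G_j$, of coefficients $\langle\sigma_n(\cdot)\eta,\eta\rangle$ with $\|\eta\|=1$ \cite[Proposition F.1.4]{BHV08}.

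\begin{lem}\label{l.isom}
For a compact set $K\subset G_n$, a finite set $L\subset H_n$ and $\varepsilon>0$, there is an isometry $J:H_n\to H_{n+1}$ such that
\[
\|\sigma_{n+1}(g)Jv-J\sigma_n(g)v\|\le5\varepsilon\qquad(g\in K,\ v\in L).
\]
\end{lem}

\begin{pf}
If $\dim H_{n+1}=1$, then $\sigma_{n+1}|_{G_n}\cong\sigma_n$. Let $\dim H_{n+1}=\infty$. Fix a unit vector $\xi\in H_n$ and unit vectors $\eta_i\in H_{n+1}$ whose coefficients converge to that of $\xi$. As $\xi$ is cyclic, there are linearly independent vectors $\sigma_n(g_1)\xi,\dots,\sigma_n(g_r)\xi$ whose span $F$ comes within $\varepsilon$ of every point of the compact set $L\cup\sigma_n(K)L$.

Define $T_i:F\to H_{n+1}$ by $T_i\sigma_n(g_j)\xi=\sigma_{n+1}(g_j)\eta_i$. Then $T_i^*T_i\to1$, and
\[
\|\sigma_{n+1}(g)T_iv'-T_iw\|\to\|\sigma_n(g)v'-w\|
\]
uniformly for $g\in K$ and $v',w$ in bounded subsets of $F$. For large $i$, let $J$ be an isometric extension of $T_i(T_i^*T_i)^{-1/2}$ to $H_n$. Given $g$ and $v$, choose $v',w\in F$ within $\varepsilon$ of $v$ and of $\sigma_n(g)v$. The norm in the statement is at most $3\varepsilon+\|\sigma_n(g)v'-w\|\le5\varepsilon$.
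\qed\end{pf}

\subsection{The proof of Theorem~\ref{t.orb}(iii)}
Choose increasing compact sets $K_n\subset G_n$ such that every compact subset of every $G_j$ lies in one of them. Choose a dense sequence $(\xi_{j,i})_i$ in the unit sphere of each $H_j$.

We construct isometries $J_n:H_n\to H_{n+1}$ inductively and treat them as inclusions. Suppose that $H_1\subset\dots\subset H_n$ are already embedded. Choose a finite set $L_n\supset L_{n-1}$ of unit vectors of $H_n$, and then a finite set $A_n\supset A_{n-1}$ in the group algebra $\C[G_n]$, with these properties:
\begin{itemize}
\item[(a)] $\xi_{j,i}\in L_n$ for $i,j\le n$;
\item[(b)] for every $j\le n$ there is $\eta\in L_n$ with
\[
|\langle\sigma_n(g)\eta,\eta\rangle-\langle\sigma_j(g)\xi_{j,1},\xi_{j,1}\rangle|<2^{-n}\qquad(g\in K_n\cap G_j);
\]
\item[(c)] for all $v,w\in L_n$ there is $a\in A_n$ which is a contraction in every unitary representation of $G_n$ and satisfies $\|\sigma_n(a)v-w\|<2^{-n}$.
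\end{itemize}
Property (c) can be achieved by Kaplansky's density theorem, applied to the full $C^*$-algebra of $G_n$ as a discrete group. By Lemma~\ref{l.isom} we can now choose $J_n$ so that
\begin{equation}\label{e.cauchy}
\|\sigma_{n+1}(a)v-\sigma_n(a)v\|\le2^{-n}\qquad(a\in K_n\cup A_n,\ v\in L_n).
\end{equation}

Let $H$ be the completion of $\bigcup H_n$, and extend $\sigma_n(g)$ by zero to $H$. The set $\bigcup L_n$ is dense in the unit sphere of $H$. By (\ref{e.cauchy}), $\sigma_n(g)$ converges strongly to an isometry $\pi(g)$, uniformly on compact subsets of each $G_j$. Multiplication is strongly continuous on bounded sets, so $\pi$ is a representation of $G$. Moreover,
\begin{equation}\label{e.limit}
\|\pi(a)v-\sigma_n(a)v\|\le2^{1-n}\qquad(a\in K_n\cup A_n,\ v\in L_n).
\end{equation}

By (c) and (\ref{e.limit}), for $v,w\in\bigcup L_n$ there are contractions $\pi(a)$ with $\pi(a)v$ arbitrarily close to $w$. By density the same holds for all unit vectors $v,w$. So every non-zero vector is cyclic, and $\pi$ is irreducible.

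The coefficients of $\pi|_{G_j}$ are limits of coefficients of the $\sigma_n|_{G_j}$, whose supports lie in $\overline{p_j(Gf)}$. Hence $\supp\pi\subset\overline{Gf}$. By (b) and (\ref{e.limit}), $\sigma_j\prec\pi|_{G_j}$ for all $j$, so $f\in\supp\pi$. Thus $\supp\pi=\overline{Gf}$. \qed

\begin{rem}
So far only (K1) and (K2) have been used. They hold for all exponential Lie groups, so Theorem~\ref{t.orb} holds for all inductive limits of such groups.
\end{rem}

\subsection{The proof of Theorem~\ref{t.gauss}}
We run the same construction with explicit isometries. If $k_{n+1}=k_n$, take $J_n=1$. Otherwise put $J_nv=v\otimes\gamma_\beta$, where $\gamma_\beta$ is the square root of the density of $\mu_\beta$. By (\ref{e.ind}),
\[
\|\sigma_{n+1}(g)J_nv-J_n\sigma_n(g)v\|^2=\int\|\sigma_n(e^{tX}ge^{-tX})v-\sigma_n(g)v\|^2\,d\mu_\beta(t).
\]
This tends to zero as $\beta\to\infty$, uniformly for $g$ in compact sets. So (\ref{e.cauchy}) holds for all sufficiently large $\beta=b_{k_{n+1}}$. With these isometries, $H=L^2(\R^\infty,\mu_b)$. \qed

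\section{The proof of the restriction formula}\label{s.res}

Fix $f\in\Omega$ and put $Z_m=\overline{p_m(Gf)}\subset V_m$. By (\ref{e.dense}), this agrees with the notation of Section~\ref{s.supp} for every non-zero $\pi\in\Rep_\Omega$.

For $m\ge n$ and $y\in Z_m$ consider the analytic semialgebraic map
\[
\varphi_y:G_m\to V_n,\qquad\varphi_y(g)=p_n(gy).
\]
The Zariski closures of the sets $p_n(G_mf)$ are irreducible, because $G_m$ is connected. They increase with $m$, so they equal $V_n$ for large $m$. In particular $V_n$ is irreducible.

We use the following facts from \cite[Sections 2.8 and 3.3]{BCR98}. A semialgebraic set has the same dimension as its Zariski closure. A proper algebraic subset of $V_n$ has dimension less than $d_n$, so it is $\lambda_n$-null. The set $V_n^{\rm reg}$ of non-singular points is a non-empty Zariski open subset of $V_n$ and a manifold of dimension $d_n$. Put
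\[
S_n(y)=\{\varphi_y(g)\mid g\in G_m,\ \varphi_y(g)\in V_n^{\rm reg},\ \operatorname{rank}d_g\varphi_y=d_n\}.
\]
This is a $G_n$-invariant open subset of $V_n^{\rm reg}$. It depends only on the orbit $G_my$. Clearly
\begin{equation}\label{e.mono}
S_n(p_my)\subset S_n(y)\qquad(y\in Z_k,\ k\ge m\ge n).
\end{equation}
Finally, put $S_n=\bigcup_mS_n(f_m)$.

\begin{lem}\label{l.geom}
{\rm(a)} If $S_n(y)\ne\emptyset$, then the image of the Haar measure under $\varphi_y$ has the same null sets as $\lambda_n|_{S_n(y)}$.

{\rm(b)} For a compact set $K\subset V_n^{\rm reg}$, the set $\{y\in Z_m\mid K\subset S_n(y)\}$ is invariant and open in $Z_m$.

{\rm(c)} The set $S_n$ is a non-empty subset of $p_n(Gf)$ of full $\lambda_n$-measure.

{\rm(d)} $S_n(y)\subset S_n$ for all $m\ge n$ and $y\in Z_m$.
\end{lem}

\begin{pf}
(a) The points $g$ occurring in the definition of $S_n(y)$ form the complement of a proper analytic subset of $G_m$, so they form a conull set. On this set $\varphi_y$ is a submersion onto $S_n(y)$.

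(b) Let $x\in K\subset S_n(y)$. There is a $d_n$-dimensional disc in $G_m$ which $\varphi_y$ maps diffeomorphically onto a neighbourhood of $x$ in $V_n^{\rm reg}$. If $y'\in Z_m$ is close to $y$, then $\varphi_{y'}$ is $C^1$-close to $\varphi_y$ on this disc and takes values in the same variety $V_n$. By the inverse function theorem, $S_n(y')$ contains a fixed neighbourhood of $x$. Cover $K$ by finitely many such neighbourhoods.

(c) A point of $p_n(G_mf)\setminus S_n(f_m)$ is singular in $V_n$ or is a critical value. These points form a null set by Sard's theorem. For large $m$ the semialgebraic set $p_n(G_mf)$ has dimension $d_n$, so it is not null.

(d) Let $x\in S_n(y)$. By (b) and the definition of $Z_m$, we have $x\in S_n(p_m(gf))$ for some $g\in G_k$, $k\ge m$. By (\ref{e.mono}), $x\in S_n(gf_k)=S_n(f_k)$.
\qed\end{pf}

\begin{lem}\label{l.mult}
If $y\in\g_m^*$ and $\dim G_my>2\dim\g_n$, then $\pi_y|_{G_n}$ has uniformly infinite multiplicity.
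\end{lem}

\begin{pf}
Near almost every point of $G_my$ the map $p_n$ has constant rank. The fibre through such a point contains a manifold of dimension greater than $\dim G_n$. This manifold cannot be covered by countably many $G_n$-orbits. Apply (K2).
\qed\end{pf}

\begin{pf} {\it of Theorem~\ref{t.res}.}
Let $A\subset\g_n^*$ be an invariant Borel set. By Lemma~\ref{l.geom}(c), we must show that $E_n(A)=0$ if and only if $\lambda_n(A\cap S_n)=0$.

Put $U_m=\{y\in Z_m\mid S_n(y)\ne\emptyset\}$. By Lemma~\ref{l.geom}(b),(c), this set is open in $Z_m$, and it is non-empty for some $m=m_0$. Choose an open set $W\subset\g_{m_0}^*$ with $W\cap Z_{m_0}=U_{m_0}$. Then $e(W)=1$ by Lemma~\ref{l.hom}, and $W_m\cap Z_m\subset U_m$ by (\ref{e.mono}). Therefore $E_m(U_m)\to1$ strongly.

Suppose that $\lambda_n(A\cap S_n)=0$. By Lemma~\ref{l.geom}(a),(d) and (\ref{e.rule}), $E_n(A)E_m(U_m)=0$ for all $m$. Hence $E_n(A)=0$.

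Suppose that $\lambda_n(A\cap S_n)>0$. For some $m$ there is a compact set $K\subset A\cap S_n(f_m)$ of positive measure. The set $B=\{y\in Z_m\mid K\subset S_n(y)\}$ is invariant, non-empty and open in $Z_m$, so $E_m(B)\ne0$. By Lemma~\ref{l.geom}(a) and (\ref{e.rule}), $E_n(A)E_m(B)\ne0$.

Finally, let $\dim\Omega=\infty$. For large $k$ the open set
\[
W'=\{y\in\g_k^*\mid\dim G_ky>2\dim\g_n\}
\]
contains $f_k$, so $e(W')=1$. Every $y\in W'_m$ satisfies the hypothesis of Lemma~\ref{l.mult}. Thus $\pi|_{G_n}$ has uniformly infinite multiplicity on the range of each $E_m(W'_m)$, and these projections increase to $1$.
\qed\end{pf}

\section{The description of the fibres}

\subsection{The case $\dim\Omega<\infty$}

\begin{lem}\label{l.fin}
If $f\in\Omega$ and $\dim\Omega<\infty$, then $Gf=G_nf$ for all large $n$.
\end{lem}

\begin{pf}
Let $\mathbf G_n$ be the complex Zariski closure of $G_n$, and let $O_n=\mathbf G_nf\subset{\rm Hom}(\g,\C)$. This is a homogeneous space of a connected solvable algebraic group. By Rosenlicht's theorem \cite{Ros63}, it is isomorphic as a variety to $\C^{a_n}\times(\C^\times)^{r_n}$. Here $r_n$ is the rank of the group of invertible regular functions modulo constants.

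For large $n$ we have $\dim O_n=\dim\Omega$. So $O_n$ is an affine open subset of $O_m$ for $m\ge n$. If $O_n\ne O_m$, the complement is a hypersurface. It is the zero set of a regular function, because the coordinate ring of $O_m$ is factorial. This function is invertible on $O_n$, and no non-zero power of it is invertible on $O_m$. Hence $r_n>r_m$.

It follows that $O_n=O_m$ for all large $n$ and all $m\ge n$. Then every $G_n$-orbit in the connected manifold $G_mf$ is open, and so $G_mf=G_nf$.
\qed\end{pf}

Let $m\ge n$ be large. By Lemma~\ref{l.fin} and (K2), $\pi_{f_m}|_{G_n}\cong\pi_{f_n}$. By Theorem~\ref{t.res}, every $\pi\in\Rep_\Omega$ restricts on $G_m$ to a multiple of $\pi_{f_m}$. Hence, for $\pi,\pi'\in\Rep_\Omega$, every operator intertwining the restrictions to $G_n$ also intertwines the restrictions to $G_m$, for all $m\ge n$. So a member of $\Rep_\Omega$ is determined up to equivalence by the multiplicity of $\pi_{f_n}$ in it, and it is irreducible exactly when this multiplicity is one. This proves Theorem~\ref{t.fib}(i).

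\subsection{The case $\dim\Omega=\infty$: a chain of atomic algebras}
Fix an irreducible $\pi_0\in\Rep_\Omega$ and put $M_n=\pi_0(G_n)''$. By Theorem~\ref{t.res}, $M_n$ is the direct integral, over $S_n/G_n$, of the algebras of all bounded operators on the spaces of the $\pi_x$.

Call a unital representation of an increasing union of von Neumann algebras \emph{locally normal} if it is normal on each of them. Theorem~\ref{t.res} gives the following description:
\begin{equation}\label{e.class}
\parbox{0.85\textwidth}{$\Rep_\Omega$ is the class of locally normal representations of $\bigcup M_n$ all of whose non-zero subrepresentations are faithful.}
\end{equation}
Indeed, a faithful normal representation of $M_n$ is the same thing as a representation of $G_n$ quasi-equivalent to $\pi_0|_{G_n}$.

\begin{lem}\label{l.atom}
After passing to a subsequence of the $G_n$, there are algebras
\[
N_n=\bigoplus_{D\in\mathcal D_n}B(\mathcal K_D),\qquad\mathcal D_n\ \text{countable},\quad\dim\mathcal K_D=\infty,
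\]
and normal unital embeddings $\alpha_n:M_n\to N_n$, $\beta_n:N_n\to M_{n+1}$ such that $\beta_n\alpha_n$ is the inclusion. All multiplicities of the embedding $\alpha_{n+1}\beta_n:N_n\to N_{n+1}$ are $0$ or $\infty$.
\end{lem}

\begin{pf}
Given $n$, choose $m$ with $S_n(f_m)\ne\emptyset$ and $\dim G_mf_m>2\dim\g_n$. Consider the points $y\in V_m$ which satisfy three conditions: $p_ny\in V_n^{\rm reg}$; the map $\g_m\ni X\mapsto p_n(Xy)$ has rank at least $d_n$; and $\dim G_my>2\dim\g_n$. They form a Zariski open set which meets $G_mf_m$. As $V_m$ is irreducible, this set is $\lambda_m$-conull.

Passing to a subsequence, we may assume that $m=n+1$ for every $n$. By (K2) and Lemmas~\ref{l.geom}(a) and \ref{l.mult},
\begin{equation}\label{e.branch}
\pi_y|_{G_n}\cong\infty\cdot\int^\oplus_{S_n(y)}\pi_x\,d\lambda_n(x)\qquad\text{for almost all }y\in S_{n+1}.
\end{equation}

Take a countable base of the manifold $S_n$ consisting of non-empty open sets $D$ with compact closure in $S_n$. Put
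\[
Y_D=\{y\in S_{n+1}\mid\overline D\subset S_n(y)\}.
\]
This set is invariant and open by Lemma~\ref{l.geom}(b). Let $\mathcal D_n$ consist of those $D$ for which $Y_D\ne\emptyset$. Let $\mathcal K_D$ be the space of the representation
\[
\tau_D=\infty\cdot\int^\oplus_D\pi_x\,d\lambda_n(x).
\]
It extends to a normal representation of $M_n$, and we put $\alpha_n=\bigoplus_D\tau_D$.

By Lemma~\ref{l.geom}(d), the set $S_n(y)$ is the union of those $D$ for which $y\in Y_D$. Two representations of $G_n$ with the same null sets and with uniformly infinite multiplicity are equivalent. So (\ref{e.branch}) gives
\[
\pi_y|_{G_n}\cong\bigoplus_{D:\ y\in Y_D}\tau_D\qquad\text{for almost all }y\in S_{n+1}/G_{n+1}.
\]
Both sides are measurable fields of representations. The equivalences can therefore be implemented by a measurable field of unitaries $u_y$ \cite[Theorem IV.8.28]{Tak79}. Define
\[
\beta_n\big((T_D)_D\big)=\int^\oplus u_y^*\Big(\bigoplus_{D:\ y\in Y_D}T_D\Big)u_y\ \in M_{n+1}.
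\]
This is a normal unital homomorphism. It is injective because each $Y_D$ has positive measure. The map $\beta_n\alpha_n$ agrees with the inclusion on $\pi_0(G_n)$, hence on $M_n$. In particular $\alpha_n$ is injective. The last assertion holds because each $\tau_{D'}$, $D'\in\mathcal D_{n+1}$, is an infinite multiple of a representation of $M_{n+1}$.
\qed\end{pf}

Thus $M_1\subset N_1\subset M_2\subset N_2\subset\cdots$, and in (\ref{e.class}) we may replace $M_n$ by $N_n$.

\subsection{The path space}
Form a graph with a root at level $0$ and with vertex set $\mathcal D_n$ at level $n$. Join the root to each vertex of level $1$ by a countably infinite set of edges. Do the same for each pair $D\in\mathcal D_n$, $D'\in\mathcal D_{n+1}$ with non-zero multiplicity. Since the embeddings are injective, every vertex has outgoing edges.

Choosing orthonormal bases level by level, we identify $\mathcal K_D$ with $\ell^2$ of the set of paths from the root to $D$. Then $N_n$ is generated by matrix units $e_{pq}$, where $p,q$ are paths of length $n$ with a common end. In $N_{n+1}$ we have $e_{pq}=\sum_\epsilon e_{p\epsilon,q\epsilon}$, the sum being over the edges $\epsilon$ that leave this end.

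Let $X$ be the space of infinite paths from the root. It is a Polish space without isolated points. Let $\mathcal E$ be the \emph{tail relation}: two paths are equivalent if they differ in finitely many edges. It is a countable Borel equivalence relation.

For any countable Borel equivalence relation, a \emph{bisection} is a Borel subset of the relation on which both coordinate projections are injective. A \emph{representation} of the relation assigns to each bisection $R$ an operator $u(R)$ so that
\[
u(RR')=u(R)u(R'),\qquad u(R^{-1})=u(R)^*,\qquad u(\text{diagonal})=1,
\]
and $u$ is strongly countably additive on partitions of a bisection. The restriction of $u$ to subsets of the diagonal is a projection-valued measure $P$.

\begin{lem}\label{l.path}
Put $R_{pq}=\{(pz,qz)\}$, where $z$ runs over all infinite continuations of $p$. The formula $u(R_{pq})=\pi(e_{pq})$ gives a bijection between the locally normal representations $\pi$ of $\bigcup N_n$ and the representations $u$ of $\mathcal E$. It preserves the generated von Neumann algebras and the intertwining operators.
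\end{lem}

\begin{pf}
Given $\pi$, the projections $\pi(e_{pp})$ are consistent by normality. By Kolmogorov's theorem they extend to a projection-valued measure $P$ on $X$. For a Borel set $A$ of continuations we have $\pi(e_{pq})P(qA)=P(pA)\pi(e_{pq})$, since this holds for cylinder sets.

Every bisection $R$ is a countable disjoint union of sets $\{(p_iz,q_iz)\mid z\in A_i\}$. Put
\[
u(R)=\sum_i\pi(e_{p_iq_i})P(q_iA_i).
\]
Any two such partitions have a common refinement, and $e_{pq}e_{qr,qr}=e_{pr,qr}$. So $u(R)$ does not depend on the partition. The required identities follow, after refinement, from the relations between the matrix units.

Conversely, given $u$, the operators $u(R_{pq})$ of level $n$ are matrix units with $\sum_pu(R_{pp})=1$. They define compatible normal representations of the $N_n$. The two constructions are mutually inverse. They use only algebraic operations and strong limits, which gives the last assertion.
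\qed\end{pf}

For a vertex $v$, let $X_v$ be the set of paths through $v$, and let $[X_v]$ be its $\mathcal E$-saturation. The set
\[
X_0=\bigcap_v[X_v]
\]
is an invariant $G_\delta$. The operator $P(X_v)$ is the image of the unit of the summand $B(\mathcal K_v)$, and $1-P([X_v])$ is the projection onto the largest invariant subspace on which $P(X_v)$ vanishes. By (\ref{e.class}),
\[
\pi\in\Rep_\Omega\iff P(X_0)=1.
\]
So $\Rep_\Omega$ is the class of all representations of $\mathcal E_0=\mathcal E|_{X_0}$. In particular $X_0\ne\emptyset$, because $\pi_0\in\Rep_\Omega$.

\begin{lem}\label{l.rel}
The relation $\mathcal E_0$ is hyperfinite and non-smooth. Its classes are infinite, and it has no invariant Borel probability measure.
\end{lem}

\begin{pf}
The relation is countable, and it is the increasing union of the smooth relations of agreement from the $n$-th edge on. So it is hyperfinite \cite[Theorem 5.1]{DJK94}.

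Let $x\in X_0$ and let $p$ be a finite path. Some path equivalent to $x$ passes through the end of $p$, and we may replace its initial part by $p$. So every class of $\mathcal E_0$ is dense in $X$. Hence the classes are infinite, and $X_0$ is a Polish space without isolated points. The relation is generated by homeomorphisms between cylinder sets, so every invariant Borel subset of $X_0$ is meagre or comeagre. If $\mathcal E_0$ were smooth, one class would be comeagre. This is impossible for a countable set.

Finally, changing the first edge of $p$ gives infinitely many disjoint cylinders equivalent to the cylinder of $p$. An invariant probability measure would therefore vanish on all cylinders of positive length, and countably many of these cover $X_0$.
\qed\end{pf}

\begin{pf} {\it of Theorem~\ref{t.fib}(ii).}
By the Stone--von Neumann theorem, the representations of the CCR are the locally normal representations of $\bigcup B(L^2(\R^n))$. The graph of this chain has one vertex at each level. So they are the representations of the tail relation $\mathcal F$ on $\mathbb N^{\mathbb N}$, and Lemma~\ref{l.rel} applies to $\mathcal F$ as well.

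Dougherty, Jackson and Kechris proved that two non-smooth hyperfinite Borel equivalence relations with infinite classes are Borel isomorphic if their sets of ergodic invariant probability measures have the same cardinality \cite[Theorem 9.1]{DJK94}. Hence $\mathcal E_0\cong\mathcal F$. Fix an isomorphism and transport representations along it. Together with Lemma~\ref{l.path}, this gives a bijection $\pi\mapsto W_\pi$ which preserves Hilbert spaces, von Neumann algebras and intertwining operators.

It remains to check measurability. A fixed element $a\in M_n$ is the weak limit of a bounded sequence of linear combinations of elements of $\pi_0(G_n)$. So $\pi\mapsto\pi(a)$ is Borel, and in particular so is $\pi\mapsto\pi(e_{pq})$. By the monotone class theorem, $\pi\mapsto P(A)$ is Borel for each Borel set $A$. Hence $\pi\mapsto u(R)$ is Borel for each bisection $R$. Each operator $U_k(s)$, $V_k(t)$ is the weak limit of a fixed sequence of linear combinations of the $u(R)$. Thus $\pi\mapsto W_\pi$ is Borel. The same argument applies to the inverse map.
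\qed\end{pf}

\section{Regular representations and examples}

The regular representation of an inductive limit can be irreducible \cite{Kos92}. The orbit method shows when a representation with this local behaviour exists.

\begin{cor}\label{c.reg}
The group $G$ has an irreducible representation whose restriction to every $G_n$ is quasi-equivalent to the regular representation if and only if $G$ has a dense coadjoint orbit. In that case these representations are exactly the irreducible members of $\Rep_\Omega$, where $\Omega$ is the set of points with dense orbit.
\end{cor}

\begin{pf}
The spectral measure of the regular representation of $G_n$ has the same invariant null sets as the Lebesgue measure on $\g_n^*$ \cite{DR76}. So a representation as in the statement has support $\g^*$, and Theorem~\ref{t.orb}(ii) gives a dense orbit.

Conversely, let $\overline{Gf}=\g^*$, so that $Z_n=V_n=\g_n^*$. For large $m$, the points $y\in\g_m^*$ at which the map $\g_m\ni X\mapsto p_n(Xy)$ is onto form a non-empty Zariski open set. Its image under $p_n$ is conull and lies in $S_n$ by Lemma~\ref{l.geom}(d). Apply Theorem~\ref{t.res}.
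\qed\end{pf}

\begin{ex}
Let $I=\mathbb N$ or $\mathbb Z$. Let $G$ be the group $B_0^I$ of finitary upper unitriangular $I\times I$ matrices, or the group of finitary upper triangular matrices with positive diagonal. Write $f_{ij}=f(E_{ij})$, where $E_{ij}$ are the matrix units. Suppose that for every $n$ the rows $(f_{il})_{l>n}$, $|i|\le n$, are linearly independent. For a finite sum $T=\sum t_{jl}E_{jl}$ over $|j|\le n<l$, and for $E_{ij}\in\g$ with $|i|,|j|\le n$, we have
\[
f\big((1+T)^{-1}E_{ij}(1+T)\big)=f_{ij}+\sum_{l>n}t_{jl}f_{il}.
\]
These numbers can be prescribed arbitrarily. So the orbit of $f$ is dense, and its dimension is infinite. By Corollary~\ref{c.reg} and Theorem~\ref{t.fib}, the irreducible representations of $G$ that are quasi-equivalent to the regular one on each $G_n$ form one copy of $\widehat{\rm CCR}$.

For $G=B_0^I$ this fibre contains every irreducible right regular representation defined by a quasi-invariant measure on the group of all unitriangular matrices, in particular those of \cite{Kos92}. Indeed, $G_n$ acts there freely and with a Borel cross-section, so the restriction to $G_n$ is a multiple of the regular representation.
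\end{ex}

\begin{ex}\label{ex.zar}
Let $\g$ have the basis $z,a,x_i,y_i$, $i\in\mathbb N$, with the non-zero brackets
\[
[x_i,y_i]=z,\qquad[x_i,a]=2y_i .
\]
Let $\g_n$ be spanned by $z,a$ and the $x_i,y_i$ with $i\le n$. For $c\in\R$ let $f^c(z)=1$, $f^c(a)=c$, and let $f^c$ vanish on the other basis vectors. Regard the basis vectors as coordinates on $\g^*$. The orbit of $f^c$ consists of the finitely supported points with $z=1$ and $a=c+\sum_iy_i^2$. Hence
\[
p_n(Gf^c)=\Big\{z=1,\ a\ge c+\sum_{i\le n}y_i^2\Big\}.
\]
The Zariski closure of this set is the hyperplane $z=1$, whatever the value of $c$. So the parameters of the algebraic orbit method do not distinguish the points $f^c$. Their quasi-orbits are pairwise different, and by Theorem~\ref{t.res} the number $c$ is the bottom of the spectrum of the self-adjoint generator corresponding to $a$. Each value of $c$ contributes its own copy of $\widehat{\rm CCR}$ to $\hat G$.
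\end{ex}

\end{document}
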